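# Mass aggregation of collisionless sheets in an expanding Universe: two-sided bounds by the adhesion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitating sheets cross each other freely, while the particles of the adhesion model stick. We prove that in the Rouet–Feix model the two dynamics aggregate mass in the same way, up to a fixed factor in time. At growth factor $D$, every cluster of sheets is a union of adhesion shocks of time $D$, and lies within one shock of time $8D$. This holds for all growing-mode data, at all times, and for any number of sheets. For Brownian data the mass function therefore lies between two Press–Schechter laws. For fractional Brownian data the uncrossed points have dimension equal to the Hurst exponent. The comparison extends to every model whose damping parameter exceeds $7/4$, and fails without friction. For the Quintic model, whose parameter is $3/2$, only one of the two bounds is proved in general.

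## I. INTRODUCTION

A plane perturbation of cold matter follows the Zeldovich solution [1] exactly until two trajectories cross. After that time no closed solution is known. The adhesion model [2] continues the motion by letting matter stick, which leads to Burgers' equation, and its statistics are well understood. For Brownian initial velocities, the number of shocks of mass $m$ follows the law $m^{-3/2}dm$ at small $m$ [3,4], and the whole mass function is known [5,6,7]. For fractional Brownian velocities of Hurst exponent $h$, the points outside the shocks have dimension $h$ [8].

Aurell and Fanelli [9] asked whether these laws survive in a collisionless medium. They simulated three models of sheets: the frictionless (FL) model, the Quintic (Q) model, and the model of Rouet and Feix (RF) [10]. Their main finding on mass aggregation was that the RF model shows the adhesion exponent in counts in cells at an intermediate time. At a later time they measured a different slope.

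Other work has compared multi-stream regions with Press–Schechter theory [11], described single pancakes [12], measured clustering exponents as the friction varies [13,14], and developed perturbation theory just after the first crossing [15]. These results are numerical, perturbative, or rest on closure assumptions. The large-friction estimates of [16] are rigorous, but they use Lipschitz bounds on the velocity, which fail when shocks form. We know of no theorem that gives the masses of collisionless clusters from those of the shocks.

The obstacle is that sheets exchange energy. A sheet that falls through a rebounding cluster is accelerated, and might be thrown into the next cluster. With Brownian data this could happen on every scale and change the exponents. We show that sufficient friction excludes it. The numerical agreement found in [9] then becomes a two-sided bound on cluster masses, valid at all times and for each realization.

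Section II sets up the models, and Section III states the comparison theorem. Section IV proves its main ingredient, the confinement of a bound system. Section V completes the proof and discusses the three models. Section VI derives the mass function, and Section VII concludes.

## II. STRATIFIED PERTURBATIONS

Take units in which the mean comoving density is one. Sheet $i$ has mass $\epsilon$ and unperturbed position $q_i=(i-\frac12)\epsilon$. The three models of [9] have the form

$$
\frac{d^2x_i}{d\tau^2}+\Gamma\frac{dx_i}{d\tau}=\omega^2(x_i-R_i),
\tag{1}
$$

where $\omega$ is the Jeans frequency and

$$
R_i=q_i+\epsilon\,\#\{j>i:x_j<x_i\}-\epsilon\,\#\{j<i:x_j>x_i\}.
$$

Thus $R_i$ is the lattice site that has the same rank as sheet $i$. The ratio $\Gamma/\omega$ equals $0$, $1/\sqrt6$ and $1/\sqrt2$ in the FL, Q and RF models.

We use the linear growth factor $D$ as time, as in [17]. Equation (1) becomes

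$$
D^2\frac{d^2x_i}{dD^2}=\mu\Big(x_i-R_i-D\frac{dx_i}{dD}\Big),
\qquad \mu=\frac{\omega^2D^2}{(dD/d\tau)^2}.
\tag{2}
$$

The damping parameter is

$$
\mu=1\ \ \text{(FL)},\qquad \mu=\tfrac32\ \ \text{(Q)},\qquad \mu=2\ \ \text{(RF)}.
$$

We allow $\mu$ to be any positive $C^1$ function of $D$. With a dot for $d/d\ln D$,

$$
\dot x_i=v_i,\qquad \dot v_i=-(\mu-1)v_i+\mu(x_i-R_i).
\tag{3}
$$

The data are in the growing mode. Until its first crossing, sheet $i$ is at

$$
Z_i(D)=q_i+D\psi_i .
$$

The labels run either over a finite interval or over all integers. In the second case we assume $\psi_i=o(|i|)$, which includes periodic and reflecting boxes.

A finite system has a unique global solution, with finitely many crossings in bounded time. To see this, suppose that some sheets share both position and velocity at one instant, and take a maximal such group. Near that instant no other sheet lies between its members. With velocities $\tilde v_i$ measured from its center of mass, put

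$$
E=\tfrac12\sum_i\tilde v_i^2+\tfrac12\mu\epsilon\sum_{i<j}|x_i-x_j| .
$$

Equation (3) gives $|\dot E|\le\text{const}\cdot E$, so $E$ vanishes near that instant. Continuing backwards, the sheets would have coincided from the start. Hence all meetings occur at nonzero relative velocity, and they cannot accumulate.

## III. CLUSTERS AND SHOCKS

We call the point $k\epsilon$, between the labels $k$ and $k+1$, a *cut*. It is *uncrossed* at time $D$ if no sheet $i\le k$ has yet met a sheet $j>k$. Let $\mathcal U(D)$ be the set of uncrossed cuts. The sheets between two consecutive uncrossed cuts form a *cluster*.

The adhesion model is solved by a convex hull [18]. Define $\Phi_D$ on the cuts by $\Phi_D(0)=0$ and

$$
\Phi_D(k\epsilon)-\Phi_D((k-1)\epsilon)=\epsilon Z_k(D).
$$

A cut is *regular* if $\Phi_D$ touches its convex minorant there. Equivalently, $k\epsilon$ is regular if

$$
\operatorname*{mean}_{j<i\le k}Z_i(D)\le\operatorname*{mean}_{k<i\le l}Z_i(D)
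\qquad\text{for all }j<k<l.
\tag{4}
$$

Let $\mathcal R(D)$ be the set of regular cuts. The ends of a finite system count as both regular and uncrossed.

The labels between two consecutive regular cuts form a *shock*, located at the mean of their $Z_i(D)$. Shock positions are nondecreasing from left to right. We write $y_i(D)$ and $m_i(D)$ for the position and mass of the shock containing $i$.

**Theorem 1.**

(i) *For every $\mu>0$, and every solution in which each sheet meets finitely many others in finite time, $\mathcal U(D)\subset\mathcal R(D)$.*

(ii) *Suppose $\mu\ge\mu_*>7/4$, and put $K=\mu_*/(\mu_*-7/4)$. Then for all $D>0$,*

$$
\mathcal R(KD)\subset\mathcal U(D)\subset\mathcal R(D),
\qquad
|x_i(D)-y_i(D)|\le\frac{7}{4\mu_*}\,m_i(KD).
\tag{5}
$$

*On the infinite lattice there is exactly one solution with finite clusters, and (5) holds for it. For the RF model, $K=8$.*

The solution does not depend on $\mu$ before the first crossing, so the lower bound on $\mu$ is needed only afterwards.

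Part (i) is elementary. Let $k\epsilon$ be uncrossed, and put $Y=\sum_{j<i\le k}(x_i-Z_i)$ and $H=\dot Y-Y$. By (3),

$$
\dot H=-\mu H-\mu\sum_{j<i\le k}(R_i-q_i).
$$

The sum is nonpositive, because crossings inside the group cancel and all other crossings are with smaller labels. Since $Y$ and $H$ vanish at early times, $H\ge0$ and hence $Y\ge0$. In the same way, $\sum_{k<i\le l}(x_i-Z_i)\le0$. Every sheet with $i\le k$ lies to the left of every sheet with $i>k$, and (4) follows.

Part (ii) occupies the next section and Section V A.

## IV. CONFINEMENT OF A BOUND SYSTEM

Consider $n$ sheets of total mass $M=n\epsilon$, with

$$
\sum_{i\le k}\psi_i>0\quad(1\le k<n),\qquad \sum_{i\le n}\psi_i=0.
\tag{6}
$$

In the adhesion model they end as one shock at rest at $M/2$.

**Proposition 2.** *Assume (6). As long as $\mu\ge7/4$, all sheets stay in the interval $(0,M)$.*

The case $n=1$ is trivial, so let $n\ge2$. We will bound the momentum of every subset of sheets by a quantity built from the gravitational potential.

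### A. The capacity of a set of sheets

Since $\sum R_i=\sum q_i$, the center of mass stays at $M/2$ and $\sum v_i=0$. Define

$$
U(x)=\tfrac12x^2-\epsilon\sum_j(x-x_j)_+ .
$$

At a point with exactly $k$ sheets on its left,

$$
U=\tfrac12(x-k\epsilon)^2+S_k,\qquad
S_k=\epsilon\sum_{k\text{ leftmost}}x_j-\tfrac12(k\epsilon)^2 .
\tag{7}
$$

Here $S_0=S_n=0$. By (6), $S_1,\dots,S_{n-1}$ are positive at early times. We work on the maximal time interval on which they remain positive, and must show that it does not end.

On this interval, $S_1>0$ and $S_{n-1}>0$ place all sheets in $(0,M)$, and $U>0$ there. Put

$$
s=\sqrt{2U},\qquad z=\int_{M/2}^x\frac{dx}{s}.
$$

The coordinate $z$ maps $(0,M)$ onto the real line. From now on a prime denotes $d/dz$, and integrals are over $z$.

We have $s'=U_x$, and therefore $s-s''=\epsilon\sum_j\delta(z-z_j)$. For a set $E$ of sheets, define

$$
\rho_E=\epsilon\sum_{j\in E}\delta(z-z_j),\qquad
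s_E=\frac\epsilon2\sum_{j\in E}e^{-|z-z_j|}.
$$

Then $s_E-s_E''=\rho_E$ and $|s_E'|\le s_E$. Since $s$ is bounded, it equals $s_E$ when $E$ contains all sheets. It thus has the form of a Camassa–Holm multipeakon [19], and the change of variable recalls the Liouville transformation of [20]. We use no results of that theory.

For disjoint sets define the *capacity*

$$
C(E,E')=\int s_{E'}\rho_E=\frac{\epsilon^2}{2}\sum_{i\in E}\sum_{j\in E'}e^{-|z_i-z_j|}.
$$

If a point $z$ splits $E$ into a left part $E_-$ and a right part $E_+$, the exponential factorizes and gives

$$
C(E_-,E_+)=\tfrac12\big(s_E^2-s_E'^2\big)(z).
\tag{8}
$$

When $E$ contains all sheets, this is $U-\frac12U_x^2=S_k$.

For a nonempty proper subset $A$, with complement $B$, put

$$
C_A=C(A,B),\qquad V_A=\epsilon\sum_{i\in A}v_i,\qquad F_A=\epsilon\sum_{i\in A}(x_i-R_i).
$$

Between crossings, $x_i-R_i$ is the mean of the two one-sided values of $s'$ at $z_i$. The contributions of pairs inside $A$ cancel, so

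$$
F_A=\int s_B'\rho_A,\qquad |F_A|\le C_A .
\tag{9}
$$

The quantity that we control is

$$
\nu=\max_A\frac{V_A}{C_A}\ \ge0,
$$

which is modeled on the cut conditions of network flow theory. It is locally Lipschitz in time. Before the first crossing $V_A=F_A$, so $\nu\le1$.

**Lemma 3.** *At almost every time, for a maximizing set $A$,*

$$
\dot\nu\le-(\mu-1)\nu+(\mu-\nu^2)\frac{F_A}{C_A}+\frac9{16}\nu^2 .
\tag{10}
$$

The lemma implies Proposition 2. For $\nu\ge1$, by (9), the right side of (10) is nonincreasing in $\mu$. It is therefore at most

$$
-\tfrac34\nu+\big|\tfrac74-\nu^2\big|+\tfrac9{16}\nu^2 .
$$

This is negative near $\nu=\sqrt7/2$, since $\sqrt7/2<4/3$. Hence $\nu$ never reaches $\sqrt7/2$.

Now let $A$ consist of the $k$ leftmost sheets. By (7) and (8),

$$
\dot S_k=V_A=-V_B\ge-\nu C_A\ge-\tfrac{\sqrt7}{2}\,S_k
$$

almost everywhere. Thus no $S_k$ can vanish in finite time, and the proposition follows.

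### B. Evolution of the capacity

To prove Lemma 3, fix a time at which no crossing occurs and $\nu$ is differentiable. For a maximizing set $A$,

$$
C_A\dot\nu=\dot V_A-\nu\dot C_A,\qquad
\dot V_A=-(\mu-1)\nu C_A+\mu F_A .
\tag{11}
$$

Introduce

$$
\alpha=\frac{s_A}{s},\quad \beta=\frac{s_B}{s}=1-\alpha,\quad
\gamma_A=\frac{s_A'}{s_A},\quad \gamma_B=\frac{s_B'}{s_B},\quad \Delta=\gamma_B-\gamma_A ,
$$

so that $|\gamma_A|,|\gamma_B|\le1$, and

$$
G=s_As_B-s_A's_B'=s^2\alpha\beta(1-\gamma_A\gamma_B),\qquad
W=s_As_B'-s_Bs_A'=s^2\beta' .
$$

Differentiation gives

$$
\begin{gathered}
\beta'=\alpha\beta\Delta,\qquad \gamma_B'=1-\gamma_B^2-\rho_B/s_B,\\
G'=s_B'\rho_A+s_A'\rho_B,\qquad W'=s_B\rho_A-s_A\rho_B .
\end{gathered}
\tag{12}
$$

Both $G$ and $W$ vanish outside the interval spanned by the sheets.

We first use the maximality of $A$. Define residual velocities by

$$
u_i=v_i-\nu s_B(z_i)\quad(i\in A),\qquad u_i=v_i+\nu s_A(z_i)\quad(i\in B).
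$$

For $E\subset A$ we have $\epsilon\sum_Eu_i=V_E-\nu C(E,B)$. The definition of $\nu$ gives

$$
V_E\le\nu\big[C(E,B)+C(E,A\setminus E)\big].
$$

Applying it to $A\setminus E$, and using $V_A=\nu C_A$, gives

$$
V_E\ge\nu\big[C(E,B)-C(E,A\setminus E)\big].
$$

Hence $|\epsilon\sum_Eu_i|\le\nu C(E,A\setminus E)$.

Let $J_A(z)=\int_z^\infty u\rho_A$. Take $E$ to be a single sheet, and then the part of $A$ to the right of $z$. With (8) we obtain

$$
|u|\le\nu s\alpha\ \text{ on }A,\qquad
|J_A|\le\tfrac12\nu s^2\alpha^2(1-\gamma_A^2).
\tag{13}
$$

In particular $J_A$ has compact support. The same bounds hold with $A$ and $B$ interchanged.

Next we differentiate the capacity. Let $J=\int_z^\infty v\,(\rho_A+\rho_B)$ be the momentum to the right of $z$. By (12),

$$
J=J_A+J_B-\nu W .
$$

At fixed $x$ we have $\dot U=-J$, so

$$
\dot z_i=\frac{v_i}{s(z_i)}+\int_0^{z_i}\frac{J}{s^2}.
$$

The derivative of $C_A$ with respect to $z_i$ is $\epsilon s_B'(z_i)$ for $i\in A$, and $\epsilon s_A'(z_i)$ for $i\in B$. Using the formula for $G'$ and integrating by parts,

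$$
\dot C_A=\int\beta\gamma_B\,v\rho_A+\int\alpha\gamma_A\,v\rho_B-\int\frac{GJ}{s^2}.
$$

Substitute the decompositions of $v$ and $J$. The terms containing $\nu$ explicitly add up to $\nu$ times

$$
\int\beta s_B'\rho_A-\int\alpha s_A'\rho_B+\int G\beta'
=\int(\beta G)'-\int s_A'\rho_B=F_A .
$$

The last equality uses $\int G'=0$. Therefore

$$
\dot C_A=\nu F_A-I_A-I_B,\qquad
I_A=-\int\beta\gamma_B\,u\rho_A+\int\alpha\beta(1-\gamma_A\gamma_B)J_A ,
\tag{14}
$$

where $I_B$ is obtained by interchanging $A$ and $B$. By (11) and (14), it remains to show that

$$
I_A+I_B\le\tfrac9{16}\nu C_A .
\tag{15}
$$

### C. The effect of internal motions

In the first integral of $I_A$, write $\beta=\frac12\beta^2+(\beta-\frac12\beta^2)$. Integrate the second part by parts, using $J_A'=-u\rho_A$ and

$$
\big[(\beta-\tfrac12\beta^2)\gamma_B\big]'
=\alpha^2\beta\gamma_B\Delta+(\beta-\tfrac12\beta^2)(1-\gamma_B^2)-(1-\tfrac12\beta)\frac{\rho_B}{s}.
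$$

Since $1-\gamma_A\gamma_B=1-\gamma_B^2+\gamma_B\Delta$, the result is

$$
I_A=-\frac12\int\beta^2\gamma_B\,u\rho_A
+\int\Big(1-\frac\beta2\Big)\frac{J_A}{s}\rho_B
+\int\beta^2\Big[\alpha\gamma_B\Delta-\frac{1-\gamma_B^2}{2}\Big]J_A .
$$

Apply (13) and add the corresponding bound for $I_B$. This gives $I_A+I_B\le\frac12\nu T$, where

$$
\begin{aligned}
T={}&\int s\beta^2\Big[\alpha|\gamma_B|+\Big(1-\frac\alpha2\Big)(1-\gamma_B^2)\Big]\rho_A\\
&+\int s\alpha^2\Big[\beta|\gamma_A|+\Big(1-\frac\beta2\Big)(1-\gamma_A^2)\Big]\rho_B\\
&+\int s^2\alpha^2\beta^2\Big[(\alpha|\gamma_B|+\beta|\gamma_A|)|\Delta|+(1-\gamma_A^2)(1-\gamma_B^2)\Big].
\end{aligned}
$$

Maximizing over $|\gamma_B|$ bounds the first bracket by $1-\alpha\beta/(2-\alpha)\le1-\frac12\alpha\beta$. The second bracket has the same bound.

For the third bracket, assume by symmetry that $|\gamma_B|\ge|\gamma_A|$. Its first term is at most $|\gamma_B\Delta|=\gamma_B^2-\gamma_A\gamma_B$, and its second is at most $1-\gamma_B^2$. It is therefore at most $1-\gamma_A\gamma_B$. With

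$$
f=\beta-\tfrac12\alpha\beta^2,\qquad g=\alpha-\tfrac12\alpha^2\beta,
$$

we arrive at

$$
T\le\int f s_B\rho_A+\int g s_A\rho_B+\int s^2\alpha^2\beta^2(1-\gamma_A\gamma_B).
\tag{16}
$$

Regard $f$ and $g$ as functions of $\beta$, with derivatives $f_\beta$ and $g_\beta$. Inserting $\rho_A=s_A-s_A''$ and $\rho_B=s_B-s_B''$, and integrating by parts,

$$
\int f s_B\rho_A+\int g s_A\rho_B
=\int s^2\alpha\beta\Big[(f+g)(1+\gamma_A\gamma_B)+\alpha\beta\Delta(f_\beta\gamma_A+g_\beta\gamma_B)\Big].
\tag{17}
$$

The same identity, with the constants $1$ and $0$ in place of $f$ and $g$, reads

$$
C_A=\int s^2\alpha\beta(1+\gamma_A\gamma_B).
$$

For our choice, $f+g=1-\frac12\alpha\beta$. Also

$$
f_\beta=1-\tfrac12\beta(2\alpha-\beta),\qquad g_\beta=-1-\tfrac12\alpha(\alpha-2\beta),
$$

so $|f_\beta-1|\le\frac12$ and $|g_\beta+1|\le\frac12$. Hence

$$
\Delta(f_\beta\gamma_A+g_\beta\gamma_B)
\le-\Delta^2+\tfrac12(|\gamma_A|+|\gamma_B|)^2\le2\gamma_A\gamma_B .
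$$

Combining (16) and (17), and using $\alpha\beta\le\frac14$,

$$
T\le\int s^2\alpha\beta(1+\gamma_A\gamma_B)\big(1+\tfrac12\alpha\beta\big)\le\tfrac98C_A .
$$

This proves (15), Lemma 3 and Proposition 2. ∎

## V. THE THREE MODELS

### A. The Rouet–Feix model and stronger damping

We now prove Theorem 1(ii), by passing to a uniformly contracting frame.

Fix a final time $D_1$ and put $b=KD_1$. Take two consecutive cuts $q_-<q_+$ of $\mathcal R(b)$, and let $\sigma$ be the position at time $b$ of the shock between them. On the infinite lattice $\Phi_b$ grows quadratically, so every shock is finite.

Let the sheets of this shock evolve by themselves. For $D\le D_1$, put

$$
r=1-\frac Db,\qquad x_i=r\xi_i+(1-r)\sigma,\qquad \tilde D=\frac Dr .
\tag{18}
$$

Since $d\tilde D/dD=r^{-2}$,

$$
x_i-D\frac{dx_i}{dD}=\xi_i-\tilde D\frac{d\xi_i}{d\tilde D},\qquad
D^2\frac{d^2x_i}{dD^2}=\frac{\tilde D^2}{r}\frac{d^2\xi_i}{d\tilde D^2}.
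$$

The order of the sheets is unchanged. The $\xi_i$ therefore obey (2), with damping parameter

$$
\tilde\mu=r\mu\ge(1-1/K)\mu_*=7/4 .
$$

At early times $\xi_i=q_i+\tilde D\tilde\psi_i$, where $\tilde\psi_i=(Z_i(b)-\sigma)/b$. The partial sums of $\tilde\psi_i$ are proportional to the height of $\Phi_b$ above its chord, so they satisfy (6). Proposition 2 gives $q_-<\xi_i<q_+$, that is,

$$
rq_-+(1-r)\sigma<x_i(D)<rq_++(1-r)\sigma .
\tag{19}
$$

Because $\sigma$ is nondecreasing from one shock to the next, the intervals (19) are disjoint. The separate evolutions therefore together solve the full system up to time $D_1$, and no cut of $\mathcal R(b)$ is crossed. For a finite system this is the unique solution.

On the infinite lattice, consider any solution with finite clusters. Each of its clusters at time $D_1$ has evolved as a finite system. A cut of $\mathcal R(b)$ inside such a cluster would be regular for that finite system, by (4). It would then be uncrossed, which is a contradiction. So this solution also splits at $\mathcal R(b)$, and equals the one constructed. As $D_1$ is arbitrary, existence and uniqueness follow.

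It remains to bound the displacement. We have

$$
Z_i(D)=rq_i+(1-r)Z_i(b).
$$

By (4), the cuts $q_\pm$ are still regular at time $D$. The mean of $Z_i(D)$ over an initial segment of the group is at least the left end of (19). Over a final segment it is at most the right end. Hence all $y_i(D)$ of the group lie in the same interval. At $D=D_1$ its length is $7(q_+-q_-)/(4\mu_*)$, which proves (5). ∎

The order $1/\mu$ in (5) is optimal. Two sheets with $\psi_1=-\psi_2>0$ form a single shock after they meet. For constant $\mu>1$, solving (3) shows that they separate again to the distance

$$
\epsilon\left[1-\frac{\mu-1}{\mu}\Big(\frac{2\mu}{\mu-1}\Big)^{1/(\mu+1)}\right]
\sim\epsilon\,\frac{1-\ln2}{\mu}\qquad(\mu\to\infty).
$$

### B. The frictionless model

For $\mu=1$ the inclusion $\mathcal R(KD)\subset\mathcal U(D)$ fails for every $K$. Shift the origin, and take four sheets of unit mass with

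$$
q=(-1,0,1,2),\qquad \psi=(1,\delta,-1-\delta,0),
$$

where $\delta>0$ is small. By (4), the cut between the last two sheets is regular at all times.

Suppose that it is never crossed. Then $x_4=2$ and $R_1\le1$. The quantity $w=x_1+v_1$ obeys $\dot w=w-R_1$.

The first three sheets cross at times within $O(\delta)$ of $D=1$, with relative velocities of order one. These times differ by $O(\delta^2)$ from those of free motion. Sheet 1 therefore passes sheets 2 and 3 at times given by

$$
1/D_{12}=1-\delta+O(\delta^2),\qquad 1/D_{13}=1+\tfrac12\delta+O(\delta^2).
$$

Just after both crossings,

$$
w=1+D\,(2-1/D_{12}-1/D_{13})=1+D\big(\tfrac12\delta+O(\delta^2)\big)>1 .
$$

Since $R_1\le1$, it follows that $w\to\infty$. Then $\dot x_1=w-x_1$ gives $x_1\to\infty$, a contradiction. Some friction is thus necessary.

### C. The Quintic model

For $\mu=3/2$, Theorem 1(i) applies, so clusters are at least as large as shocks. We have not proved the opposite bound for general data, and have no counterexample.

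Improving the constant in Lemma 3 would not be enough. Consider a very light set $A$ midway between two equal groups that recede with $V/C=\nu$. Then $\dot\nu=-(\mu-1)\nu+\frac12\nu^2$ to leading order, which at $\mu=3/2$ is positive for every $\nu>1$.

Both bounds do hold for the Q model in a void. Take a finite system with $\psi_i=q_i/b+\phi_i$ and $b>0$. The transformation (18), with $b$ replaced by $-b$ and $\sigma=0$, gives a system with data $\phi_i$ and

$$
\tilde\mu=\tfrac32(1+D/b).
$$

If no crossing occurs before the void has expanded by one third, then $\tilde\mu\ge2$ from the first crossing on. Theorem 1(ii) then applies in the expanding frame, with $K=8$.

## VI. MASS FUNCTION

Assume now the hypothesis of Theorem 1(ii), for instance the RF model. Let $\psi(q)=o(|q|)$ be continuous, and let $\psi_i$ be its average over the $i$-th cell. Then $\Phi_D$ is the restriction to the cuts of

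$$
\Phi_D(q)=\tfrac12q^2+D\int_0^q\psi .
$$

Let $\mathcal L(D)$ be the set of regular Lagrangian points of Burgers' equation. This is the support of the second derivative of the convex minorant of $\Phi_D$.

We write $\mathcal U_\epsilon(D)$ to display the sheet mass. Let $\mathcal U^-(D)$ be the set of points whose distance to $\mathcal U_\epsilon(D)$ tends to zero as $\epsilon\to0$. Let $\mathcal U^+(D)$ be the set of points for which this holds along some sequence.

For all $D_-<D$ and $D_+>KD$,

$$
\mathcal L(D_+)\subset\mathcal U^-(D)\subset\mathcal U^+(D)\subset\mathcal L(D_-).
\tag{20}
$$

To prove this, suppose that $\Phi_{b}$ touches its convex minorant at $q_0$, and let $b'<b$. Since $\Phi_{b'}$ is a convex combination of $\Phi_b$ and $q^2/2$, there is an affine function $\ell$ with

$$
\Phi_{b'}(q)-\ell(q)\ge\tfrac12(1-b'/b)(q-q_0)^2,
\tag{21}
$$

and equality at $q_0$.

If $q_0\in\mathcal L(D_+)$, take $b=D_+$ and $b'=KD$. A minimizer of $\Phi_{KD}-\ell$ among the cuts is regular, and tends to $q_0$ by (21). Theorem 1 gives $q_0\in\mathcal U^-(D)$.

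If $q_0\in\mathcal U^+(D)$, the inequalities (4) pass to the limit, so $\Phi_D$ touches its convex minorant at $q_0$. By (21) with $b=D$ and $b'=D_-$, the convex minorant of $\Phi_{D_-}$ is not affine near $q_0$. This proves (20).

We use two known results on Burgers' equation.

* **Molchan [8].** If $\psi$ is a two-sided fractional Brownian motion of index $h\in(0,1)$, then for each $D$ the set $\mathcal L(D)$ has Hausdorff dimension $h$ almost surely.
* **Bertoin [5].** Let $\psi$ be a standard Brownian motion for $q\ge0$ and zero for $q<0$. Let $q(x)$ be the largest minimizer of $\Phi_D(q)-xq$. Then $q(x)-q(0)$, for $x\ge0$, has the law of the first-passage process of $q+D\psi(q)$.

The second process is a driftless subordinator of mean rate one, whose jumps are the shocks. Its Lévy measure is

$$
(2\pi D^2m^3)^{-1/2}e^{-m/2D^2}\,dm,
$$

which is the Press–Schechter mass function [7].

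Let $P_{\epsilon,L}(m,D)$ be the fraction of the Lagrangian interval $[0,L]$ that belongs to clusters of mass at most $m$.

**Theorem 4.** *Fix $D>0$.*

(i) *For fractional Brownian data, $\mathcal U^-(D)$ and $\mathcal U^+(D)$ both have Hausdorff dimension $h$ almost surely.*

(ii) *For Brownian data as in [5], almost surely, for every $m>0$,*

$$
\operatorname{erf}\frac{\sqrt{m/2}}{KD}
\le\liminf_{L\to\infty}\liminf_{\epsilon\to0}P_{\epsilon,L}(m,D)
\le\limsup_{L\to\infty}\limsup_{\epsilon\to0}P_{\epsilon,L}(m,D)
\le\operatorname{erf}\frac{\sqrt{m/2}}{D}.
\tag{22}
$$

Part (i) follows from (20) and Molchan's theorem.

For (ii), let $\lambda_\epsilon(q)$ be the mass of the cluster containing $q$. Let $\Lambda_b(q)$ be the mass of the Burgers shock containing $q$ at time $b$. It is defined for almost every $q$ beyond a finite random point, because the subordinator has no drift. By (20),

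$$
\Lambda_{D_-}(q)\le\liminf_{\epsilon\to0}\lambda_\epsilon(q)
\le\limsup_{\epsilon\to0}\lambda_\epsilon(q)\le\Lambda_{D_+}(q).
$$

By Fatou's lemma, and up to an error that vanishes as $L\to\infty$, every limit point of $P_{\epsilon,L}$ lies between two fractions of $[0,L]$: that where $\Lambda_{D_+}<m$, and that where $\Lambda_{D_-}\le m$. By the law of large numbers for the subordinator, the fraction at time $b$ tends to

$$
\int_0^m\frac{e^{-y/2b^2}}{b\sqrt{2\pi y}}\,dy=\operatorname{erf}\frac{\sqrt{m/2}}{b}.
$$

Let $D_-\uparrow D$ and $D_+\downarrow KD$ along sequences. This gives (22) for rational $m$, and monotonicity extends it to all $m$. ∎

The bounds determine the small-mass exponent. Put $y=\sqrt{m/2}/D$. The mass fraction in clusters of mass between $m$ and $4K^2m$ lies between $\operatorname{erf}2y-\operatorname{erf}y$ and $\operatorname{erf}2Ky$. For $y\le1$, the number of these clusters per unit length therefore lies between two constant multiples of $1/(D\sqrt m)$. This is the law $m^{-3/2}dm$ of the adhesion model. At large masses, (22) gives an exponential cutoff on the scale $D^2$.

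The simulations of [9] differ from our setting in two respects. First, they measure the mass in Eulerian bins, and a bin smaller than a cluster samples its interior. Theorem 4 concerns whole clusters, so it neither predicts nor contradicts the late-time slope found there.

Second, they start from uniform positions at a finite time. Such data are described by (2) with the solution $D$ that vanishes at that time. For the RF model, $\mu$ then increases from $0$ to $2$. Theorem 1(ii) applies whenever the first crossing occurs after $\mu$ has passed $7/4$.

## VII. CONCLUSIONS

We have compared collisionless sheets with the adhesion model after any number of crossings and mergers. When $\mu>7/4$, the clusters at time $D$ are bracketed by the shocks at times $D$ and $KD$, with a factor $K$ that depends on neither the data nor the number of sheets. As the damping grows, $K$ tends to one and the displacement from the adhesion solution decreases at the optimal order $1/\mu$.

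For the RF model with growing-mode data, the agreement with adhesion is therefore not a transient. Its clusters have the Burgers exponent for Brownian data at every time, and its uncrossed points have dimension $h$ for fractional Brownian data.

The corresponding statement for general data is false for the FL model, where a sheet can be ejected. For the Q model we have proved one of the two inclusions for general data, and both in sufficiently expanded voids. Whether both always hold at $\mu=3/2$ remains open.

## REFERENCES

1. Ya. B. Zeldovich, Astron. Astrophys. **5**, 84 (1970).
2. S. N. Gurbatov, A. I. Saichev and S. F. Shandarin, Mon. Not. R. Astron. Soc. **236**, 385 (1989).
3. Z.-S. She, E. Aurell and U. Frisch, Commun. Math. Phys. **148**, 623 (1992).
4. Ya. G. Sinai, Commun. Math. Phys. **148**, 601 (1992).
5. J. Bertoin, *The inviscid Burgers equation with Brownian initial velocity*, Commun. Math. Phys. **193**, 397 (1998).
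6. L. Carraro and J. Duchon, Ann. Inst. H. Poincaré C **15**, 431 (1998).
7. P. Valageas, arXiv:0810.4332.
8. G. Molchan, *The inviscid Burgers equation with fractional Brownian initial data: the dimension of regular Lagrangian points*, J. Stat. Phys. **167** (2017), arXiv:1611.02521.
9. E. Aurell and D. Fanelli, *Self-gravitating systems in a three-dimensional expanding Universe*, arXiv:cond-mat/0106444.
10. J.-L. Rouet, M. R. Feix and M. Navet, Vistas Astron. **33**, 357 (1990).
11. P. Monaco and G. Murante, arXiv:astro-ph/9907065.
12. D. Fanelli and E. Aurell, arXiv:astro-ph/0203435; E. Aurell, D. Fanelli, S. N. Gurbatov and A. Yu. Moshkov, arXiv:astro-ph/0210111.
13. B. N. Miller and J.-L. Rouet, arXiv:1004.0227.
14. M. Joyce and F. Sicard, arXiv:1012.1515; D. Benhaiem, M. Joyce and F. Sicard, arXiv:1211.6642.
15. A. Taruya and S. Colombi, arXiv:1701.09088.
16. J. A. Carrillo and Y.-P. Choi, arXiv:1901.07204.
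17. A. Nusser and J. M. Colberg, Mon. Not. R. Astron. Soc. **294**, 457 (1998).
18. M. Vergassola, B. Dubrulle, U. Frisch and A. Noullez, Astron. Astrophys. **289**, 325 (1994).
19. R. Camassa and D. D. Holm, Phys. Rev. Lett. **71**, 1661 (1993).
20. R. Beals, D. H. Sattinger and J. Szmigielski, arXiv:solv-int/9906001.
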